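# A short proof that fixed vertex locations force quadratically many bends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon proved that, for any prescribed locations of $n$ vertices, almost every labelled planar graph needs $\Omega(n^2)$ bends in a crossing-free polyline drawing. We give a short proof that uses one separator, one straight-line forest and a direct count. Applying the same argument at every scale gives Gordon's full counting theorem: at most $2^{O(n)}(1+\beta/n)^n$ graphs on a given set of $n$ points can be drawn with $\beta$ bends.

## 1. Introduction

Let $P$ be any set of $n$ points in the plane; general position is not assumed. A *graph on $P$* is a simple graph with vertex set $P$. Thus we identify each labelled vertex with its prescribed location.

A *drawing* represents the edges by simple polygonal arcs that meet only at common endpoints and have no point of $P$ in their interiors. The interior vertices of the arcs are the *bends*. A graph drawn without bends is called *straight*; in particular, straight graphs are crossing-free. Let $g(P,\beta)$ be the number of graphs on $P$ that have a drawing with at most $\beta$ bends in total.

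**Theorem 1.** *For every $\eta>0$ there is $c>0$ such that*
$$g(P,cn^2)\le(\eta n)^n$$
*for every set $P$ of $n\ge 1/c$ points. In particular, there is an absolute constant $c>0$ such that, for $n\ge1/c$ and with probability at least $1-2^{-n}$, every drawing of a uniformly random planar graph on $P$ has more than $cn^2$ bends.*

**Theorem 2.** *There is an absolute constant $C$ such that*
$$g(P,\beta)\le C^n(1+\beta/n)^n$$
*for every set $P$ of $n\ge1$ points and every $\beta\ge0$. Equivalently, these graphs can be encoded with $n\log_2(1+\beta/n)+O(n)$ bits.*

### Previous work

Pach and Wenger [8] showed that $O(n^2)$ bends suffice for every planar graph on $P$. They proved a matching lower bound for points in convex position and asked about arbitrary point sets. Gordon [4] proved Theorem 2 for convex position.

For arbitrary $P$, Francke and Tóth [3] showed that at most $2^{O(kn)}$ graphs can be drawn with $k\ge1$ bends per edge. Their journal version improves this to $2^{O(n\log(2+k))}$. Because of the constant in the exponent, that bound does not imply Theorem 1.

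Theorems 1 and 2 are due to Gordon [5], and I know of no other proof of either. His proof first reduces to graphs of maximum degree two. It then encodes the homotopy class of a separating polygon through its crossings with the convex layers of $P$. Both this encoding and the pieces of the graph are handled recursively. The recurrence is solved by constrained optimization, using a strengthened three-parameter induction hypothesis.

### What is new

The theorems are Gordon's; the contribution is the proof. It needs no convex layers, homotopy classes, degree reduction or recurrence, and the separating curves are never encoded.

A separator cuts the drawing into pieces, each containing only a small fraction of $P$. We record two objects, each with only $2^{O(n)}$ possibilities:

- a straight forest on $P$ with linearly many edges, none of which joins different pieces;
- an *unlabelled* planar graph on $O(n)$ vertices that displays both the drawn graph and the pieces.

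To recover the labelled graph, it remains to match $P$ with vertices of the unlabelled one. Each edge of the forest reduces the number of choices for one point from $n$ to a small fraction of $n$.

Counting graphs, and applying a separator theorem to a triangulation of the drawing, are ideas taken from [4, 5]. Comparing polyline drawings with straight graphs is in the spirit of [3]. The forest was suggested by the spanning trees crossing few barriers of Asano et al. [2]. No result from these papers is used.

### Tools

We use three classical facts, none of which concerns bends. All implied constants are absolute.

**(A)** (Lipton and Tarjan [7].) *There is a constant $a\ge1$ with the following property. Suppose a planar graph has at most $N$ vertices, of which $n$ are marked, and let $s>0$. Then one can delete at most $s$ vertices so that every remaining component has at most $aNn/s^2$ marked vertices.*

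**(B)** (Ajtai, Chvátal, Newborn and Szemerédi [1].) *There are at most $2^{O(n)}$ straight graphs on any set of $n$ points.*

**(C)** (See Turán [10].) *Up to isomorphism, there are at most $2^{O(h)}$ simple planar graphs with at most $h$ vertices.*

For completeness, the appendix proves (B) and (C) and derives (A) from the basic planar separator theorem.

## 2. The forest and the sketch

Fix a drawing $D$, with at most $\beta$ bends, of a graph $G$ on $P$. Let $V$ consist of $P$ and the bends, and put $N=n+\beta$. Then $D$ is a straight graph on $V$, and $|V|\le N$.

Choose a triangle $\Delta$ containing $D$ in its interior. Any straight graph in the interior of $\Delta$ extends to a straight-line triangulation of $\Delta$ whose only new vertices are the three corners. Extend $D$ to such a triangulation $T$. For $S\subseteq V$, define:

- the *$S$-pieces*, which are the components of the induced subgraph $T[V\setminus S]$;
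- the *wall* $W_S$, which is the subgraph of $T$ induced by $S$ and the corners, also regarded as a closed subset of the plane.

**Lemma 3.** *Let $U$ be any triangulation of $\Delta$, with vertex set $X$ plus the corners. Let $S\subseteq X$, and let $W$ be the subgraph of $U$ induced by $S$ and the corners. Then any two points of $X\setminus S$ in the same face of $W$ are connected in $U[X\setminus S]$.*

*Proof.* Join the two points $u,v$ by a polygonal curve in that face which avoids all other vertices and crosses edges transversally. No crossed edge belongs to $W$, so each has an endpoint in $X\setminus S$. List $u$, then one such endpoint for each crossing in order, then $v$. Consecutive entries are vertices of a common triangle of $U$, so they are equal or adjacent. ∎

Call a straight forest on $P$ *$S$-free* if its edges, endpoints included, are disjoint from $W_S$. The forest with no edges is $S$-free.

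**Lemma 4.**

1. *The two ends of each edge of an $S$-free forest lie in the same $S$-piece.*
2. *Every $S$-free forest $F$ extends to an $S$-free forest with at least $n-1-3|S|$ edges.*

*Proof.* An edge that avoids $W_S$ lies in one face of $W_S$. Part 1 therefore follows from Lemma 3 applied to $T$.

For part 2, forget the bends outside $S$. The union $F\cup W_S$ is a straight graph on $P\cup S$ and the corners. Extend it to a triangulation $U$ on these vertices.

The subgraph of $U$ induced by $S$ and the corners has $|S|+3$ vertices. By Euler's formula it has at most $2|S|+1$ bounded faces. By Lemma 3, the graph $U[P\setminus S]$ thus has at most $2|S|+1$ components.

This graph contains all edges of $F$. Its edges avoid $W_S$, because $U$ contains $W_S$ and is crossing-free. Add its edges to $F$ for as long as this is possible without creating a cycle. The resulting forest has at least $|P\setminus S|-(2|S|+1)\ge n-1-3|S|$ edges. ∎

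We next define the *sketch* $H_S$. Start from $T[V]$ and colour the segments of $D$ red. Contract every red segment whose two ends are both bends outside $S$. Delete loops and merge parallel edges, colouring a merged edge red if one of its constituents is red. Finally, mark the vertices of $P$ as *terminals*, and give the vertices of $S$ a second mark.

**Lemma 5.**

1. *$H_S$ is planar and has at most $4n+2|S|$ vertices.*
2. *Two terminals are adjacent in $G$ if and only if they are joined in $H_S$ by a red path with no interior terminal.*
3. *For any $S'\subseteq S$, two points of $P\setminus S'$ lie in the same $S'$-piece if and only if they are connected in $H_S-S'$.*

*Proof.* Contraction preserves planarity. Along the edges of $G$, the bends outside $S$ form at most $|E(G)|+|S|\le3n+|S|$ maximal runs. Each run becomes one vertex, and all other vertices lie in $P\cup S$. This proves part 1.

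Part 2 holds because the terminals and red edges still form a subdivision of $G$. Part 3 holds because no contracted edge touches $S'$. ∎

The *type* of a sketch is its isomorphism class, where isomorphisms preserve colours and marks. Fix one abstract representative of each type. An isomorphism from $H_S$ to its representative restricts to a bijection
$$\varphi:P\longrightarrow\{\text{terminals of the representative}\}.$$
By Lemma 5(2), **the type and $\varphi$ together determine $G$.**

## 3. Proof of Theorem 1

Let $0<\delta\le1$, put $c=\delta/(72a)$, and suppose $n\ge1/c$. Consider a graph $G$ on $P$ drawn with at most $\beta=cn^2$ bends, so that $N\le2cn^2$.

Apply (A) to $T[V]$, with $P$ marked and $s=n/6$. We obtain a set $S$ with $|S|\le n/6$ such that every $S$-piece contains at most
$$36aN/n\le\delta n$$
points of $P$. Lemma 4 gives an $S$-free forest $F$ with at least $n/2-1\ge n/4$ edges.

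We count the triples $(F,\text{ type of }H_S,\ \varphi)$ that arise in this way.

- By (B), there are $2^{O(n)}$ choices for $F$.
- By (C) and Lemma 5(1), there are $2^{O(n)}$ choices for the type. The colours and marks on its $O(n)$ edges and vertices contribute only a further factor $2^{O(n)}$.
- Given these, root each tree of $F$ and choose the values of $\varphi$, parents before children. A root has at most $n$ possible images. By Lemmas 4(1) and 5(3), any other point must go to a terminal in the same component of $H_S-S$ as its parent, so it has at most $\delta n$ possible images. There are at least $n/4$ non-roots, so there are at most $\delta^{n/4}n^n$ choices for $\varphi$.

The triple determines $G$. Hence
$$g(P,cn^2)\le\bigl(K\delta^{1/4}n\bigr)^n$$
for an absolute constant $K$, independent of $\delta$. Choosing $\delta$ with $K\delta^{1/4}\le\eta$ proves the first assertion.

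The Hamiltonian paths alone give $n!/2\ge(n/e)^n$ planar graphs on $P$. With $\eta=1/(2e)$, the proportion of planar graphs that can be drawn with at most $cn^2$ bends is therefore at most $2^{-n}$. ∎

Since $\eta$ is arbitrary, the same conclusion holds, with a suitable $c$, for random paths, random trees, or any family of at least $n!/2^{O(n)}$ planar graphs on $P$.

## 4. Proof of Theorem 2

We repeat the argument with one separator for each scale. Consider a graph $G$ on $P$ drawn with at most $\beta$ bends, and put
$$t=aN/n=a(1+\beta/n)\ge1.$$
For $i\ge0$, let $Z_i$ be the set obtained by applying (A) to $T[V]$, with $P$ marked and $s=n/2^i$. Put $S_i=\bigcup_{j\ge i}Z_j$. Then $S_0\supseteq S_1\supseteq\cdots$ and $|S_i|\le2n/2^i$. In particular, $\sum_i|S_i|\le4n$, and $S_i$ is eventually empty. Every $S_i$-piece contains at most $4^it$ points of $P$.

**The tree.** The walls shrink as $i$ grows, so an $S_i$-free forest is also $S_{i+1}$-free. Lemma 4 therefore gives forests $F_0\subseteq F_1\subseteq\cdots$, where $F_i$ is $S_i$-free and has at least $n-1-3|S_i|$ edges. The sequence stabilizes at a straight spanning tree $F$ of $P$. For an edge $f$ of $F$, let $\ell(f)$ be the least $i$ with $f\in E(F_i)$. Then
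$$\sum_{f\in E(F)}\ell(f)=\sum_{i\ge0}|E(F)\setminus E(F_i)|\le3\sum_{i\ge0}|S_i|\le12n.$$

**The sketch.** Let $H=H_{S_0}$, which has at most $8n$ vertices. Give each vertex $v$ the weight $w(v)=|\{i:v\in S_i\}|$. The weights sum to at most $4n$, and they determine all the sets $S_i=\{v:w(v)>i\}$. From now on, isomorphisms and types respect these weights as well.

**The count.** There are $\binom{h+b}{h}\le2^{h+b}$ ways to assign nonnegative integers of sum at most $b$ to $h$ objects. By (B) and (C), there are thus $2^{O(n)}$ choices for $(F,\ell)$ and for the type of $(H,w)$.

Given these, root $F$ and choose $\varphi$ as before. The root has at most $n$ possible images. A point joined to its parent by an edge $f$ must go to a terminal in the same component of $H-S_{\ell(f)}$ as its parent, so it has at most $4^{\ell(f)}t$ possible images. Therefore
$$g(P,\beta)\le2^{O(n)}\cdot n\cdot4^{12n}\,t^{\,n-1}\le C^n(1+\beta/n)^n$$
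for an absolute constant $C$. ∎

## Appendix. The three classical facts

These proofs are standard and are included only for completeness.

**Proof of (A).** The planar separator theorem [6] says the following. In a planar graph with $h$ vertices and nonnegative vertex weights, one can delete at most $\sqrt{8h}$ vertices so that every remaining component has at most $2/3$ of the total weight.

Give the marked vertices weight 1 and the others weight 0. Given $t>0$, repeatedly apply the theorem to any component of weight greater than $t$. For each $j\ge0$, the split components with weight in $\bigl(t(3/2)^j,\,t(3/2)^{j+1}\bigr]$ are pairwise disjoint, so there are at most $(2/3)^jn/t$ of them. By Cauchy–Schwarz, splitting them deletes at most $\sqrt{8N(2/3)^jn/t}$ vertices. The sum over $j$ is at most $16\sqrt{Nn/t}$. Take $t=256Nn/s^2$. ∎

**Proof of (B)** (a crude form of the argument of Santos and Seidel [9]). A small perturbation keeps all straight graphs on $P$ crossing-free. So we may assume that $P$ and the corners of an enclosing triangle $\Delta$ are in general position. Let $\tau_m$ be the maximum, over $m$-point subsets $Q\subseteq P$, of the number of triangulations of $\Delta$ with interior vertex set $Q$. Thus $\tau_0=1$.

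Such a triangulation has $3m$ interior edges, so at least $m/2$ points of $Q$ have degree at most 11. Delete one such point $p$ and retriangulate the hole, using at most nine triangles. These triangles form a connected set in the dual graph, which has maximum degree at most three, and they include the triangle containing $p$. Given $p$ and the new triangulation, there are therefore only $O(1)$ possible holes, and the hole determines the old triangulation.

It follows that $(m/2)\tau_m\le O(m)\,\tau_{m-1}$, so $\tau_n\le2^{O(n)}$. Every straight graph on $P$ is obtained by selecting some of the $3n$ interior edges of one of these triangulations. ∎

**Proof of (C)** (following [10]). A planar graph with at most $h$ vertices is a spanning subgraph of a connected plane graph with at most $3h$ edges. At the cost of a factor $2^{3h}$, it suffices to count the connected ones.

Walk around a spanning tree. For each tree edge, write an opening round bracket at its first traversal and a closing one at its second. For each other edge, write an opening square bracket on passing its first end and a closing one on passing its second. By planarity, the brackets of each kind are properly nested. The round brackets determine the tree, and the matched square brackets determine the other edges. The graph is thus determined up to isomorphism by a word of length at most $6h$ over four letters. ∎
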